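\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\disc}{\mathrm{disc}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pp}{pp}

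\title[Dirac resonances and distorted operators]{A short proof of the resonance--eigenvalue correspondence for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For three-dimensional Dirac operators with a compactly supported potential or an MIT bag obstacle, Dumant showed that the resonances uncovered by an analytic distortion are the discrete eigenvalues of the distorted operator, counted with multiplicity. We give a shorter proof, under the same hypotheses, which treats both models at once. It uses no distorted Green kernel, no adjoint, no parametrix and no unique continuation theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
A resonance can be defined as a pole of the resolvent continued through the essential spectrum. It can also be defined as an eigenvalue of a complex deformation of the operator, following Aguilar and Combes \cite{AC} for dilations and Hunziker \cite{Hu} for distortions. For compactly supported perturbations of the Laplacian the two definitions agree, by the work of Sj\"ostrand and Zworski \cite{SZ}; see also \cite[Section 4.5]{DZ}. For Dirac operators, dilations are due to \v{S}eba \cite{Se} and distortions to Khochman \cite{Kh}, and the resolvent is continued to a Riemann surface in \cite{Du25}. The agreement of the two definitions was then proved by Dumant \cite[Theorems 1 and 2]{Du26a}, who applied it to the infinite mass limit in \cite{Du26b}. We know of no other proof.

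\subsection*{Setting and goals}
We reprove these two theorems in full. The operator $\beta-i\alpha\cdot\nabla$ on $\R^3$ is perturbed either by a bounded, compactly supported, possibly non-Hermitian matrix potential, or by a bounded $C^2$ obstacle with the MIT bag condition. The distortion is $x\mapsto x+\mu F(x)$, where $F$ is of class $C^2$, vanishes near the perturbation and equals $x$ near infinity. The parameter ranges over the whole disk $|\mu|<1/\|\nabla F\|_{L^\infty}$. Informally, Theorems \ref{thm1} and \ref{thm2} below say the following.

\medskip
\textbf{Main result.} \textit{In both models, the resonances lying in the sheet uncovered by the distortion are exactly the discrete eigenvalues of the distorted operator, and the multiplicities agree.}

\subsection*{Proof strategy and organization}
The proof has three steps.

(1) \emph{The free operator.} In \cite{Du26a} the distorted free operator is inverted by continuing its Green kernel in $\mu$, estimating that kernel, and identifying the adjoint by a Friedrichs mollifier argument. We observe instead that its null space is finite-dimensional and stable under three commuting distorted derivatives. If it were non-zero it would contain an exponential, which is never square integrable.

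(2) \emph{The perturbation.} One algebraic identity expresses a resolvent through its cut-off part and the free resolvent. Analytic continuation turns it into a formula for the distorted resolvent, with or without a boundary. This replaces the analytic Fredholm arguments and the two parametrices of \cite{Du26a}.

(3) \emph{Multiplicities.} In \cite{Du26a} adjoints and unique continuation are used to show that cut-offs preserve the rank of a residue. We count principal parts instead of residues. This count cannot increase under multiplication by holomorphic factors, so the identity of step (2) gives the equality of multiplicities directly.

Several ingredients are borrowed. Ellipticity and deformation of the index are used for complex scaling in \cite[Section 3]{SZ}. The argument in step (1) imitates the classical proof that a non-zero finite-dimensional translation invariant space of functions contains an exponential; see \cite{AK}. Decompositions like the one in step (2) are a familiar tool for resolvent estimates \cite{BP}, also for complex scaled operators \cite{GLS,AGS}, and a related localization appears in \cite[Section 3.2]{Du26b}. Continuing first in $\mu$ and then in the energy is the device of \cite{AC}, used in \cite{Du26a} as well. The count in step (3) is the local degree of linear systems theory \cite[Chapter 8]{BGKR}.

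No result of \cite{Du26a} is used. Like that paper, we take from \cite{Du25} the continuation of the \emph{undistorted} free and perturbed resolvents, on which the definition of resonances rests. Section \ref{sec2} carries out step (1). Section \ref{sec3} carries out steps (2) and (3), and Section \ref{sec4} specializes the result to the MIT bag model.

\section{The distorted free operator}\label{sec2}

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices, which are Hermitian, anticommute and have square $I_4$. The operator $\D:=\beta-i\alpha\cdot\nabla$ is an isomorphism from $H^1:=H^1(\R^3,\C^4)$ onto $L^2:=L^2(\R^3,\C^4)$.

Fix $F\in C^2(\R^3,\R^3)$ with $F(x)=x$ for large $|x|$. Write $\nabla F$ for its Jacobian matrix and put $L:=\sup_x\|\nabla F(x)\|\geq1$. Throughout, $\mu\in\C$ satisfies $|\mu|<1/L$; in particular $\Re(1+\mu)>0$. Set
\[
f_\mu(x):=x+\mu F(x),\qquad J_\mu:=\big((\nabla f_\mu)^{-1}\big)^\T,\qquad [a_\mu]_k:=-\tfrac12\tr\big((\nabla f_\mu)^{-1}\partial_k\nabla f_\mu\big).
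\]
The distorted free operator is
\[
\D_\mu:=\beta-i\alpha\cdot J_\mu(\nabla+a_\mu)\in\cL(H^1,L^2).
\]
It depends holomorphically on $\mu$, by the Neumann series for $(\nabla f_\mu)^{-1}$.

Let $\rho_\mu$ be a continuous square root of $\det\nabla f_\mu$, taken positive when $\mu$ is real. It is $C^1$, nowhere zero and constant near infinity, so multiplication by $\rho_\mu$ is an automorphism of $L^2$ and of $H^1$. Jacobi's formula gives $a_\mu=-\nabla\rho_\mu/\rho_\mu$, whence
\begin{equation}\label{gauge}
\D_\mu=\rho_\mu(\beta-i\alpha\cdot X)\rho_\mu^{-1},\qquad X=(X_1,X_2,X_3):=J_\mu\nabla .
\end{equation}
For real $\mu$ the map $\mu F$ is a contraction, so $f_\mu$ is a bi-Lipschitz diffeomorphism of $\R^3$. Then $U_\mu\psi:=\rho_\mu\,(\psi\circ f_\mu)$ is unitary on $L^2$ and is an automorphism of $H^1$. The chain rule reads $X(\psi\circ f_\mu)=(\nabla\psi)\circ f_\mu$, so
\begin{equation}\label{conj}
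\D_\mu=U_\mu\D U_\mu^{-1}\qquad\text{for real }\mu .
\end{equation}

Finally let
\[
\sigma_\mu:=\{z\in\C:\ (1+\mu)^2(z^2-1)\in[0,+\infty)\}.
\]
The open set $\C\setminus\sigma_\mu$ contains $(-1,1)$, because $\Re(1+\mu)>0$. It is also connected. Indeed, it is the preimage under $z\mapsto z^2$ of the complement of a half-line, and a path from $z^2$ to $0$ in that complement lifts to a path from $z$ to $0$.

Our aim is to invert $\D_\mu-z$ for $z\notin\sigma_\mu$. In the next two lemmas we fix such a pair $(\mu,z)$ and, in view of \eqref{gauge}, study
\[
A:=\beta-i\alpha\cdot X-z\in\cL(H^1,L^2).
\]
We shall use two textbook facts about bounded operators between Banach spaces \cite[Section 19.1]{Ho}.
\begin{itemize}
\item[(F1)] If $\|u\|\lesssim\|Tu\|+\|Ku\|$ with $K$ compact, then $T$ has closed range and finite-dimensional kernel.
\item[(F2)] On the set of operators with these two properties, the index $\dim\ker T-\operatorname{codim}\Ran T\in\mathbb{Z}\cup\{-\infty\}$ is locally constant.
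\end{itemize}

\subsection*{Null space of $A$}

\begin{lemma}\label{apriori}
There is a ball $B\subset\R^3$ such that
\begin{equation}\label{est}
\|\psi\|_{H^1}\lesssim\|A\psi\|_{L^2}+\|\psi\|_{L^2(B)},\qquad\psi\in H^1.
\end{equation}
In particular $A$ has closed range and finite-dimensional kernel.
\end{lemma}

\begin{proof}
We first check ellipticity. Let $y,\xi\in\R^3$ and $\zeta:=J_\mu(y)\xi$, so that
\[
\xi=\zeta+\nabla F(y)^\T(\mu\zeta).
\]
Taking imaginary parts gives $|\Im\zeta|\leq L|\Im(\mu\zeta)|$. Suppose that $\alpha\cdot\zeta$ is singular. Since $(\alpha\cdot\zeta)^2=(\zeta^\T\zeta)I_4$, we have $\zeta^\T\zeta=0$. Any $w\in\C^3$ with $w^\T w=0$ satisfies $|\Im w|=|\Re w|=|w|/\sqrt2$. Applying this to $\zeta$ and to $\mu\zeta$ we get $|\zeta|\leq L|\mu||\zeta|$. Hence $\zeta=0$ and $\xi=0$.

By Plancherel's theorem, $\|\nabla\psi\|_{L^2}\lesssim\|\alpha\cdot J_\mu(y)\nabla\psi\|_{L^2}$ for each fixed $y$. As $J_\mu$ is continuous, $\|\psi\|_{H^1}\lesssim\|A\psi\|_{L^2}+\|\psi\|_{L^2}$ for $\psi$ supported in a small enough ball around $y$.

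Outside a large ball, $A$ has constant coefficients and symbol $s(\xi)-z$, where $s(\xi):=\beta+(1+\mu)^{-1}\alpha\cdot\xi$. Since $z\notin\sigma_\mu$,
\[
(s(\xi)-z)^{-1}=\frac{(1+\mu)^2\,(s(\xi)+z)}{|\xi|^2-(1+\mu)^2(z^2-1)}=O\big((1+|\xi|)^{-1}\big),\qquad \xi\in\R^3.
\]
So $\|\psi\|_{H^1}\lesssim\|A\psi\|_{L^2}$ for $\psi$ supported in this exterior region.

Cover $\R^3$ by the exterior region and finitely many of the small balls, and take a subordinate smooth partition of unity $(\varphi_k)$. Each commutator $[A,\varphi_k]$ is a bounded matrix function with compact support. Summing the estimates for the $\varphi_k\psi$ therefore gives \eqref{est}. The last assertion follows from Rellich's compactness theorem and (F1).
\end{proof}

\begin{lemma}\label{injective}
The operator $A$ is injective.
\end{lemma}

\begin{proof}
First, $\ker A\subset H^2$. Indeed, for $\psi\in\ker A$ the difference quotients $\psi_h:=(\psi(\cdot+h)-\psi)/|h|$ are bounded in $L^2$, and so are
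\[
A\psi_h=i\alpha\cdot\frac{J_\mu(\cdot+h)-J_\mu}{|h|}\,(\nabla\psi)(\cdot+h),
\]
because $J_\mu$ is Lipschitz. By \eqref{est} the $\psi_h$ are bounded in $H^1$, so $\psi\in H^2$.

Next, the components of $f_\mu$ satisfy $X_jf_{\mu,l}=\delta_{jl}$. The commutator $[X_j,X_k]$ is thus a vector field with continuous coefficients which annihilates the three $C^2$ functions $f_{\mu,l}$. Their gradients are independent at every point, so $[X_j,X_k]=0$. Hence, on $H^2$, the $X_j$ commute with each other and with $A$.

It follows that $X_1,X_2,X_3$ are commuting endomorphisms of the finite-dimensional space $\ker A$. If this space is non-zero, they have a common eigenvector $\psi$ in it, say $X_j\psi=c_j\psi$ with $c\in\C^3$. Then $X(e^{-c^\T f_\mu}\psi)=0$. Since $J_\mu$ is invertible, $\psi=e^{c^\T f_\mu}v$ for a constant $v\in\C^4\setminus\{0\}$. For large $|x|$ this gives
\[
|\psi(x)|=|v|\,e^{\Re((1+\mu)c)\cdot x},
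\]
and the right-hand side is at least $|v|$ on a half-space. This contradicts $\psi\in L^2$.
\end{proof}

\subsection*{Inverse of $\D_\mu-z$}

\begin{proposition}\label{free}
For $|\mu|<1/L$ and $z\notin\sigma_\mu$, the operator $\D_\mu-z:H^1\to L^2$ is bijective. Its inverse $G_\mu(z)\in\cL(L^2,H^1)$ is holomorphic in $\mu$ and in $z$.
\end{proposition}

\begin{proof}
By \eqref{gauge} and the two lemmas, all these operators are injective with closed range. Any admissible pair $(\mu,z)$ is joined to $(\mu,0)$, and then to $(0,0)$, by a path of admissible pairs. By (F2), $\D_\mu-z$ has the same index as $\D$, namely $0$. It is therefore onto. The inverse of a holomorphic family of isomorphisms is holomorphic.
\end{proof}

\section{Distorted operators with a compactly supported perturbation}\label{sec3}

We allow a boundary from the start. Let $\Omega\subset\R^3$ be open with bounded complement, let $V\in L^\infty_\comp(\R^3,\C^{4\times4})$, and let $\Dom$ be a subspace such that
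\begin{equation}\label{domain}
H^1_0(\Omega)\subset\Dom\subset H^1(\Omega),\qquad\Dom\text{ is closed in }H^1(\Omega).
\end{equation}
We assume that $F=0$ on an open neighbourhood $\mathcal{O}$ of the compact set $K:=\Supp V\cup(\R^3\setminus\Omega)$. In $L^2(\Omega)$ we consider
\[
H:=\D+V,\qquad H_\mu:=\D_\mu+V,\qquad\text{both with domain }\Dom,
\]
and we write $R_\mu(z):=(H_\mu-z)^{-1}$. The discrete spectrum $\Sp_\disc(H_\mu)$ consists of the isolated points of $\Sp(H_\mu)$ whose Riesz projection has finite rank. That rank is their multiplicity.

Resonances live on the Riemann surface $\cM:=\{(z,\omega)\in\C^2:\omega^2=z^2-1\}$. They are defined when the following holds.
\begin{itemize}
\item[(R)] There is a finite meromorphic function $\cR:\cM\to\cL(L^2_\comp(\overline\Omega),H^1_\loc(\overline\Omega))$ such that, whenever $\Im\omega>0$ and $(z,\omega)$ is not a pole, $z\notin\Sp(H)$ and $\cR(z,\omega)$ is the restriction of $(H-z)^{-1}$.
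\end{itemize}
Here holomorphy is understood in $\cL(L^2(\Omega),H^1(\Omega))$ after multiplication on both sides by arbitrary elements of $C_c^\infty(\R^3)$. The word \emph{finite} means that the principal parts have coefficients of finite rank. The set of poles is denoted $\Res(H)$. Near a pole $(\lambda,\kappa)$ with $\kappa\neq0$ the function $z$ is a local coordinate, and the multiplicity of the pole is the rank of the residue.

Potential scattering is the case $\Omega=\R^3$, $\Dom=H^1$, and there (R) holds by \cite[Theorem 1]{Du25}. If moreover $V=0$, the continuation is the convolution with $(\D+z)\frac{e^{i\omega|x|}}{4\pi|x|}$. We denote it $\cG(z,\omega)$. It is holomorphic on all of $\cM$ \cite[Section 3]{Du25}.

\begin{theorem}\label{thm1}
Assume \textup{(R)}, which is automatic if $\Omega=\R^3$. Let $|\mu|<1/L$, and let $(\lambda,\kappa)\in\cM$ satisfy $\Im\big((1+\mu)\kappa\big)>0$. Then
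\[
(\lambda,\kappa)\in\Res(H)\iff\lambda\in\Sp_\disc(H_\mu),
\]
and in that case the two multiplicities are equal.
\end{theorem}

For $z\notin\sigma_\mu$, let $\omega_\mu(z)$ be the square root of $z^2-1$ with $\Im((1+\mu)\omega_\mu(z))>0$. It is holomorphic in $z$, and the points considered in the theorem are exactly the $(\lambda,\omega_\mu(\lambda))$ with $\lambda\notin\sigma_\mu$. We abbreviate
\[
\cR(z):=\cR(z,\omega_\mu(z)),\qquad\cG(z):=\cG(z,\omega_\mu(z)),\qquad z\in\C\setminus\sigma_\mu .
\]
For $z\in(-1,1)$ we have $\omega_\mu(z)=i\sqrt{1-z^2}$. On this interval $\cR(z)$ and $\cG(z)$ are therefore independent of $\mu$ and, away from poles, they are the resolvents of $H$ and $\D$.

\subsection{A formula for the distorted resolvent}
Choose $\chi,\eta\in C_c^\infty(\mathcal{O})$ with $\chi=1$ near $K$ and $\eta=1$ on $\Supp\chi$. Put $\theta:=1-\chi$ and $W:=-i\alpha\cdot\nabla\theta$. Restriction to $\Omega$ and extension by zero are left implicit. Since $\theta$ vanishes near $K$, it maps $H^1$ into $H_0^1(\Omega)\subset\Dom$, and $\Dom$ into $H^1$. Given operators $G$ on $\R^3$ and $S$ on $\Omega$, define an operator on $\Omega$ by
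\begin{equation}\label{Phi}
\Phi(G,S):=\theta G+G\theta(\chi-WG)+(\chi+GW)\,S\,(\chi-WG).
\end{equation}

\begin{lemma}\label{glue}
If $z\notin\sigma_\mu\cup\Sp(H_\mu)$, then $R_\mu(z)=\Phi\big(G_\mu(z),\eta R_\mu(z)\eta\big)$.
\end{lemma}

\begin{proof}
Write $R=R_\mu(z)$ and $G=G_\mu(z)$. We have $V\theta=0$, and $[\D_\mu,\theta]=W$ because $J_\mu=I_3$ on $\mathcal{O}$. Hence
\[
(H_\mu-z)\theta G=\theta+WG,\qquad(\D_\mu-z)\theta R=\theta+WR.
\]
Apply $R$ to the first identity and $G$ to the second, and use $\theta=1-\chi$. This gives
\[
R=\theta G+R(\chi-WG),\qquad R=G\theta+(\chi+GW)R.
\]
Substituting the second formula in the right-hand side of the first, we find $R=\Phi(G,R)$. Finally $\Phi(G,R)=\Phi(G,\eta R\eta)$, since $\eta\chi=\chi$ and $\eta W=W$.
\end{proof}

\begin{proposition}\label{formula}
Let $z\in\C\setminus\sigma_\mu$ not be a pole of $\cR$, and put $S(z):=\eta\cR(z)\eta$. Then $z\notin\Sp(H_\mu)$ and
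\begin{equation}\label{three}
\eta R_\mu(z)\eta=S(z),\qquad R_\mu(z)=\Phi\big(G_\mu(z),S(z)\big),\qquad\cR(z)=\Phi\big(\cG(z),S(z)\big).
\end{equation}
\end{proposition}

\begin{proof}
Set $Q:=\Phi(G_\mu(z),S(z))\in\cL(L^2(\Omega),H^1(\Omega))$, and let $\pi:H^1(\Omega)\to H^1(\Omega)/\Dom$ be the quotient map. The assertions about $H_\mu$ amount to
\begin{equation}\label{four}
\pi Q=0,\qquad(\D_\mu+V-z)Q=1,\qquad Q(H_\mu-z)=1\text{ on }\Dom,\qquad\eta Q\eta=S(z).
\end{equation}

First let $z\in(-1,1)$, so that $S(z)=\eta(H-z)^{-1}\eta$, and let $\mu$ be real. The diffeomorphism $f_\mu$ is the identity on $\mathcal{O}$. It therefore preserves $\Omega$ and $\R^3\setminus\mathcal{O}$, and $U_\mu^{\pm1}$ act on $L^2(\Omega)$ and $H^1(\Omega)$ without changing functions on $\mathcal{O}$. In particular they preserve $\Dom$, by \eqref{domain}, they commute with $V$, and $\eta U_\mu=\eta=U_\mu^{-1}\eta$. By \eqref{conj}, $H_\mu=U_\mu HU_\mu^{-1}$. Hence $z\notin\Sp(H_\mu)$ and $\eta R_\mu(z)\eta=S(z)$. Lemma \ref{glue} now gives $Q=R_\mu(z)$, so \eqref{four} holds.

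Keep $z\in(-1,1)$ fixed. Then $S(z)$ does not depend on $\mu$, and all terms in \eqref{four} are holomorphic in $\mu$ by Proposition \ref{free}. So \eqref{four} holds for all $|\mu|<1/L$.

Now fix $\mu$. All terms in \eqref{four} are holomorphic in $z$ on $\C\setminus\sigma_\mu$ with the poles of $\cR$ removed. This open set is connected, so \eqref{four} holds throughout it.

For $z\in(-1,1)$, the last identity in \eqref{three} is Lemma \ref{glue} with distortion parameter $0$. It extends by the same continuation in $z$. The compositions make sense on $L^2_\comp(\overline\Omega)$ because $\chi$ and $W$ have compact support.
\end{proof}

In particular $R_\mu$ is finite meromorphic on $\C\setminus\sigma_\mu$, since $S$ is.

\subsection{Multiplicities}
Fix $\lambda\in\C\setminus\sigma_\mu$ and denote by $\pp$ the principal part at $\lambda$. Let $T$ be meromorphic near $\lambda$, with values in operators defined on a space $E$. Its \emph{local degree} is
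\[
\deg T:=\dim\cP(T),\qquad\cP(T):=\{\pp(T\phi):\ \phi\text{ an $E$-valued polynomial in }z\}.
\]
Only finitely many Taylor coefficients of $\phi$ affect $\pp(T\phi)$, so $\phi$ may equally be any formal power series in $z-\lambda$. Note that $\deg T>0$ if $\lambda$ is a pole of $T$. If $B_0,B_1,B_2$ are holomorphic at $\lambda$, then
\[
\pp\big((B_0+B_1TB_2)\phi\big)=\pp\big(B_1\pp(TB_2\phi)\big).
\]
So $\cP(B_0+B_1TB_2)$ lies in the image of $\cP(T)$ under the linear map $u\mapsto\pp(B_1u)$, and
\begin{equation}\label{mono}
\deg(B_0+B_1TB_2)\leq\deg T.
\end{equation}

\begin{proposition}\label{degree}
For $T=R_\mu$ and for $T=\cR$, the local degree equals the rank of the residue of $T$ at $\lambda$.
\end{proposition}

\begin{proof}
Write $t=z-\lambda$ and $\pp T=\sum_{j\geq1}T_jt^{-j}$. The sum is finite and each $T_j$ has finite rank. Let $P$ be the differential expression $\D_\mu+V-\lambda$ in the first case and $\D+V-\lambda$ in the second. Then $(P-t)T=1$, and $T(P-t)=1$ on $C_c^\infty(\Omega)$. For $T=\cR$ these identities follow by continuation from $(-1,1)$. Comparing coefficients, we get for $j\geq1$
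\[
T_{j+1}=PT_j,\qquad T_{j+1}=T_jP\ \text{ on }C_c^\infty(\Omega).
\]
Since $C_c^\infty(\Omega)$ is dense and $\Ran T_j$ is finite-dimensional, hence closed, the second relation gives $\Ran T_{j+1}\subset\Ran T_j$.

For $\phi=\sum_{k\geq0}\phi_kt^k$ we have $\pp(T\phi)=\sum_{j\geq1}u_jt^{-j}$ with $u_j=\sum_kT_{j+k}\phi_k$. The first relation gives $u_{j+1}=Pu_j$. An element of $\cP(T)$ is thus determined by its residue $u_1$, and $u_1$ ranges over $\sum_{k\geq0}\Ran T_{1+k}=\Ran T_1$. Hence $\cP(T)$ is isomorphic to $\Ran T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $(\lambda,\kappa)\notin\Res(H)$, then $\lambda\notin\Sp(H_\mu)$ by Proposition \ref{formula}.

Suppose that $(\lambda,\kappa)\in\Res(H)$. By the same proposition, a punctured neighbourhood of $\lambda$ lies in the resolvent set of $H_\mu$. Since $S=\eta\cR\eta=\eta R_\mu\eta$, inequality \eqref{mono} gives $\deg S\leq\deg\cR$ and $\deg S\leq\deg R_\mu$. By \eqref{Phi} and \eqref{three}, both $\cR$ and $R_\mu$ have the form $B_0+B_1SB_2$ with $B_0,B_1,B_2$ holomorphic at $\lambda$. So \eqref{mono} also gives the reverse inequalities, and
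\[
\deg R_\mu=\deg S=\deg\cR>0.
\]
By Proposition \ref{degree}, the residues of $R_\mu$ and $\cR$ at $\lambda$ have the same finite, non-zero rank. The residue of $R_\mu$ is minus the Riesz projection of $H_\mu$ at $\lambda$. Hence $\lambda\in\Sp_\disc(H_\mu)$, with the multiplicity of the resonance.
\end{proof}

\section{The exterior MIT bag model}\label{sec4}

Let $\Omega\subset\R^3$ be a $C^2$ open set with bounded complement and outward unit normal $n$, and let $F$ vanish near $\R^3\setminus\Omega$. The MIT bag operator $\D^\Omega$ and its distortion $\D^\Omega_\mu$ are $\D$ and $\D_\mu$ acting on
\[
\Dom:=\{\psi\in H^1(\Omega):\ -i\beta(\alpha\cdot n)\psi=\psi\text{ on }\partial\Omega\}.
\]
The operator $\D^\Omega$ satisfies (R) by \cite[Theorem 1]{Du25}, and this defines its resonances.

\begin{theorem}\label{thm2}
Let $|\mu|<1/L$, and let $(\lambda,\kappa)\in\cM$ satisfy $\Im\big((1+\mu)\kappa\big)>0$. Then
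\[
(\lambda,\kappa)\in\Res(\D^\Omega)\iff\lambda\in\Sp_\disc(\D^\Omega_\mu),
\]
and in that case the two multiplicities are equal.
\end{theorem}

\begin{proof}
The trace $H^1(\Omega)\to L^2(\partial\Omega)$ is continuous and vanishes on $H^1_0(\Omega)$. So $\Dom$ satisfies \eqref{domain}, and Theorem \ref{thm1} applies with $V=0$.
\end{proof}

\begin{remark}
The application to Kramers degeneracy in \cite{Du26a} also needs the adjoint of $H_\mu$. In both models it can now be read off. Let $H'_\mu$ be obtained by replacing $V$ with $V^*$, and take the inner product antilinear in its first argument. For $\phi,\psi\in\Dom$ and real $\mu$ we have $\langle\phi,H_\mu\psi\rangle=\langle H'_{\overline\mu}\phi,\psi\rangle$, since $\D$ is symmetric on $\Dom$ and $U_\mu$ is unitary. Both sides are holomorphic in $\mu$, so $H'_{\overline\mu}\subset H_\mu^*$ for all $|\mu|<1/L$. By Proposition \ref{formula}, there is $z\in(-1,1)$ for which $H_\mu-z$ and $H'_{\overline\mu}-z$ are both onto. Then $H_\mu^*-z$ is an injective extension of a surjective operator, which forces $H_\mu^*=H'_{\overline\mu}$.
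\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} J. Aguilar and J.-M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971), 269--279.

\bibitem{AK} P. M. Anselone and J. Korevaar, \emph{Translation invariant subspaces of finite dimension}, Proc. Amer. Math. Soc. 15 (1964), 747--752.

\bibitem{AGS} M. Averseng, J. Galkowski and E. A. Spence, \emph{Cartesian PML truncation for the Helmholtz equation is exponentially accurate at high frequency}, arXiv:2609.11343.

\bibitem{BGKR} H. Bart, I. Gohberg, M. A. Kaashoek and A. C. M. Ran, \emph{Factorization of Matrix and Operator Functions: The State Space Method}, Birkh\"auser, 2008.

\bibitem{BP} V. Bruneau and V. Petkov, \emph{Semiclassical resolvent estimates for trapping perturbations}, Comm. Math. Phys. 213 (2000), 413--432.

\bibitem{Du25} H. Dumant, \emph{Absence of real resonances of Dirac operators}, arXiv:2505.14261.

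\bibitem{Du26a} H. Dumant, \emph{Dirac resonances as non-self-adjoint eigenvalues}, arXiv:2607.26166.

\bibitem{Du26b} H. Dumant, \emph{Resonances in the infinite mass limit}, arXiv:2612.02424.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{GLS} J. Galkowski, D. Lafontaine and E. A. Spence, \emph{Perfectly-matched-layer truncation is exponentially accurate at high frequency}, SIAM J. Math. Anal. 55 (2023); arXiv:2105.07737.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Hu} W. Hunziker, \emph{Distortion analyticity and molecular resonance curves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 339--358.

\bibitem{Kh} A. Khochman, \emph{Resonances and spectral shift function for the semi-classical Dirac operator}, Rev. Math. Phys. 19 (2007); arXiv:math/0610622.

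\bibitem{Se} P. \v{S}eba, \emph{The complex scaling method for Dirac resonances}, Lett. Math. Phys. 16 (1988), 51--59.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Complex scaling and the distribution of scattering poles}, J. Amer. Math. Soc. 4 (1991), 729--769.

\end{thebibliography}

\end{document}
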